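# Commutators and Fluxes on Closed Symplectic Manifolds

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

This paper relates the Hofer norm and the Calabi invariant of a commutator of two symplectic isotopies of a closed manifold to the cup product of their fluxes. The flux homomorphism and the Calabi invariant go back to [C] and [B], and the Hofer norm to [Ho]; see [P2] and [MS] for background. Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$. Let $\widetilde G$ be the universal cover of the identity component of its group of compactly supported symplectomorphisms. If $f,g\in\widetilde G$ have fluxes $a$ and $b$, then $[f,g]=fgf^{-1}g^{-1}$ is generated by a compactly supported Hamiltonian $H$. For open $M$, G. Rousseau ([R] Prop. 4.1) proved that the Calabi invariant of the commutator is
$$\mathrm{Cal}(H):=\int_0^1\!\!\int_M H_t\,\omega^n\,dt=n\int_M a\wedge b\wedge\omega^{n-1}. \tag{1.1}$$
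In particular the right hand side vanishes if $f$ and $g$ commute.

On a closed manifold one can add constants to $H$, so (1.1) has no evident meaning. Even its consequence for commuting pairs fails for translations of a torus. Kawasaki, Kimura, Matsushita and Mimura [KKMM] proved that this consequence holds on closed surfaces of genus at least two. At the end of §1.2 of their paper they raise the question of a counterpart of (1.1) itself for closed symplectic manifolds. They observe that none can be obtained by replacing $\mathrm{Cal}$ with a homogeneous quasimorphism.

We give such a counterpart for every closed $M$ with Euler characteristic $\chi(M)\neq0$. Put
$$V=\int_M\omega^n,\qquad \langle H\rangle=\frac{\mathrm{Cal}(H)}{V},\qquad \kappa(a,b)=\frac nV\int_M a\wedge b\wedge\omega^{n-1}.$$
On an open manifold, the difference of the two sides of (1.1) is zero, which is the value of $H$ at infinity. Theorem 4.1.1 says that on a closed manifold the normalized difference still lies in the time averaged range of $H$:
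$$\int_0^1\min H_t\,dt\ \le\ \langle H\rangle-\kappa(a,b)\ \le\ \int_0^1\max H_t\,dt .$$
Hence the Hofer norm of a commutator has the cohomological lower bound
$$\|[f,g]\|\ \ge\ |\kappa(a,b)|. \tag{1.2}$$
The case $[f,g]=1$ extends the theorem of [KKMM] to all dimensions.

If $H$ is supported in a proper open subset $U$, then constants can no longer be added, and both sides of (1.1) make sense. They need not be equal. However, by Theorem 4.2.1, if $M$ is also weakly monotone, then
$$\Bigl|\,\mathrm{Cal}(H)-n\int_M a\wedge b\wedge\omega^{n-1}\Bigr|\ \le\ V\,e(U),$$
where $e(U)$ is the displacement energy of $U$.

The bound (1.2) is sharp. By Theorem 4.4.3, on a closed surface of genus at least two,
$$\inf\bigl\{\|[f,g]\| : \mathrm{Flux}\,f=a,\ \mathrm{Flux}\,g=b\bigr\}=\frac{\bigl|\int_M a\wedge b\bigr|}{\mathrm{Area}(M)}$$
for all classes $a$ and $b$. On the torus this infimum is zero.

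In §2 we associate to $(f,g,H)$ a closed 2-form on the product of a torus with $M$. Its curvature is given by $H$, and the area of a constant section is $\kappa(a,b)-\langle H\rangle$. In §3 we bound this area from below, using the fact that the pseudoholomorphic tori in the class of a constant section are counted by $\chi(M)$. The theorems are deduced in §4.

The comparison of curvature with the Hofer norm is due to Polterovich [P1]. The count of tori is found in [BR] §4.4.6 for monotone manifolds; see also [IP]. Entov [E] used Floer's equation on surfaces of positive genus to study commutators of Hamiltonian isotopies. The case $a=b=0$ of Theorem 4.2.1 is essentially his, and §3.3 follows his method. Fluxes of flat bundles of surfaces were studied in [KM], and the quasimorphism approach of [KKMM] has been carried to some higher dimensional manifolds in [KKMMM]. Hofer norms of commutators in which one factor is Hamiltonian were studied in [LP]. As far as we know, (1.2) is new even for surfaces.

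We prove nothing here when $\chi(M)=0$. The results concern isotopies, and in §4.3 we pass to their time one maps only under additional assumptions.

## §2. Connections over the Torus

### 2.1. The flux pairing $\kappa(a,b)$.

From now on $M$ is closed and connected. A closed 1-form $\alpha$ determines a symplectic vector field $X_\alpha$ by $\omega(X_\alpha,\cdot)=\alpha$, and we write $X_H=X_{dH}$. If the isotopy $f_t$ is generated by the closed forms $\alpha_t$, then its flux is $\int_0^1[\alpha_t]\,dt$. This defines a homomorphism $\mathrm{Flux}:\widetilde G\to H^1(M;\mathbb R)$, whose kernel is the universal cover of the Hamiltonian group $\mathrm{Ham}(M)$; see [B].

We say that $H:[0,1]\times M\to\mathbb R$ *generates* $h\in\widetilde G$ if its isotopy $h_t$ represents $h$. Then $\overline H_t=-H_t\circ h_t$ generates $h^{-1}$. The Hofer norm of $h$ is
$$\|h\|=\inf\int_0^1(\max H_t-\min H_t)\,dt,$$
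where the infimum is over all $H$ that generate $h$. It is subadditive and invariant under conjugation by $\widetilde G$.

For closed 1-forms we put $\{\alpha,\beta\}=\omega(X_\alpha,X_\beta)=-\beta(X_\alpha)$. Then
$$\{\alpha,\beta\}\,\omega^n=n\,\alpha\wedge\beta\wedge\omega^{n-1},$$
so $\kappa([\alpha],[\beta])$ is the mean value of $\{\alpha,\beta\}$.

**Lemma 2.1.1.** *Let $f_t$ and $g_t$ be the flows of $X_\alpha$ and $X_\beta$, and let $f,g\in\widetilde G$ be their classes for $0\le t\le 1$. Then $g^{-1}[f,g]g$ is generated by*
$$K_t=\int_0^1\{\alpha,\beta\}\circ f_{-s}\circ g_t\,ds .$$
*In particular $\|[f,g]\|\le\max\{\alpha,\beta\}-\min\{\alpha,\beta\}$, the extrema being taken over $M$.*

*Proof.* The element in question is represented by $g_t^{-1}f_1g_tf_1^{-1}$. This isotopy is generated by $g_t^*(f_{-1}^*\beta-\beta)$. By Cartan's formula, $\frac{d}{ds}f_{-s}^*\beta=d\bigl(\{\alpha,\beta\}\circ f_{-s}\bigr)$. Hence the generator is $dK_t$. ∎

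### 2.2. Connection forms and curvature.

Let $S$ be an oriented surface.

**Definition 2.2.1.** *A connection form over $S$ is a closed 2-form $\Omega$ on $S\times M$ whose restriction to each fiber $\{z\}\times M$ is $\omega$.*

In oriented coordinates $(x,y)$ on $S$ we have
$$\Omega=\omega+\alpha\wedge dx+\beta\wedge dy+k\,dx\wedge dy,$$
where $k$ is a function, and $\alpha$ and $\beta$ are closed 1-forms on $M$ that depend on $(x,y)$. Put
$$Z=X_\alpha\,dx+X_\beta\,dy,\qquad R=\bigl(k-\{\alpha,\beta\}\bigr)\,dx\wedge dy .$$
Expanding the right hand side shows that, for tangent vectors $(\zeta,v)$ and $(\zeta',v')$ of $S\times M$,
$$\Omega\bigl((\zeta,v),(\zeta',v')\bigr)=\omega(v-Z\zeta,\ v'-Z\zeta')+R(\zeta,\zeta'). \tag{2.1}$$
So $Z$ and $R$ do not depend on the coordinates, and
$$\Omega^{n+1}=(n+1)\,R\wedge\omega^n. \tag{2.2}$$
We call $R$ the curvature, and we call $\Omega$ flat if $R=0$. If $R$ is everywhere positive, then $\Omega$ is symplectic. Adding a 2-form $\sigma$ on $S$ to $\Omega$ adds $\sigma$ to $R$.

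**Lemma 2.2.2.** *Let $\Phi_z$, $z\in S$, be a smooth family of symplectomorphisms. The pull-back of $\omega$ by $(z,m)\mapsto\Phi_z^{-1}(m)$ is a flat connection form with $Z=d\Phi\circ\Phi^{-1}$.*

*Proof.* The differential of the map takes $(\zeta,v)$ to $(\Phi_z^{-1})_*(v-Z\zeta)$. Now compare with (2.1). ∎

### 2.3. The connection form of a commutator.

Let $f,g\in\widetilde G$ have fluxes $a,b$, and let $H$ generate $[f,g]$. We reparametrize the isotopy $h_t$ so that $H_t=0$ for $t$ outside a compact interval $[y_0,y_1]\subset(\frac12,1)$. This does not change $\langle H\rangle$, $\int\max H_t\,dt$ or $\int\min H_t\,dt$.

Let $T=\mathbb R/3\mathbb Z\times\mathbb R/\mathbb Z$, with coordinates $(x,y)$. Fix $2<x_0<x_1<3$ and a smooth nonincreasing function $\lambda$ on $[2,3]$ that equals $1$ for $x\le x_0$ and $0$ for $x\ge x_1$. We extend $\lambda'$ by zero.

**Proposition 2.3.1.** *There is a connection form $\Omega$ over $T$ with the following properties.*

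- *Over $(2,3)\times(\frac12,1)$ it equals $\omega+d\bigl(\lambda(x)H_y\,dy\bigr)$.*
- *Its curvature is $R=\lambda'(x)H_y\,dx\wedge dy$ on all of $T\times M$.*
- *The area of a constant section is $\int_{T\times\{m\}}\Omega=\kappa(a,b)-\langle H\rangle$.*

*Proof.* Represent $f$ by an isotopy $f_x$ whose generator $\alpha_x$ vanishes near $x=0$ and $x=1$. Represent $g$ by an isotopy $g_y$ whose generator $\beta_y$ vanishes outside a compact subset of $(0,\frac12)$. We define $\Omega$ on three cylinders.

On $[0,1]\times[0,1]$ we apply Lemma 2.2.2 to $\Phi_{x,y}=f_xg_y$. This gives
$$\Omega=\omega+\alpha_x\wedge dx+(f_x)_*\beta_y\wedge dy+\{\alpha_x,(f_x)_*\beta_y\}\,dx\wedge dy .$$
Near $y=0$ and $y=1$ this is $\omega+\alpha_x\wedge dx$, so it descends to $[0,1]\times\mathbb R/\mathbb Z$.

The paths $y\mapsto f_1g_yf_1^{-1}$ and $y\mapsto h_yg_y$ both represent $fgf^{-1}=[f,g]g$. Choose a smooth homotopy $\Phi_{x,y}$, $1\le x\le2$, from the first to the second, with fixed endpoints. We may take it independent of $x$ near $x=1$ and $x=2$, and constant near $y=0$ and near $y=1$. Lemma 2.2.2 gives a flat form over $[1,2]\times\mathbb R/\mathbb Z$. Near $x=1$ it is $\omega+(f_1)_*\beta_y\wedge dy$, as is the previous form. Near $x=2$ it is $\omega+\beta_y\wedge dy+d(H_y\,dy)$, because $\beta_y$ and $H_y$ are supported in disjoint intervals of $y$.

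Over $[2,3]\times\mathbb R/\mathbb Z$ we put
$$\Omega=\omega+\beta_y\wedge dy+d\bigl(\lambda(x)H_y\,dy\bigr).$$
This agrees with the second form near $x=2$ and with the first near $x=3\equiv0$. The first two properties are now clear.

Let $\xi,\eta$ be the basis of $H^1(T;\mathbb Z)$ dual to the $x$-circle and the $y$-circle. Over the circle $y=0$ the form is $\omega+\alpha_x\wedge dx$, with $\alpha_x$ extended by zero. Over the circle $x=0$ it is $\omega+\beta_y\wedge dy$. By the Künneth formula,
$$[\Omega]=[\omega]+a\wedge\xi+b\wedge\eta+c\,\xi\wedge\eta,$$
where $c$ is the area of a constant section. Since $(a\wedge\xi+b\wedge\eta)^2=-2\,a\wedge b\wedge\xi\wedge\eta$, we get
$$\int_{T\times M}\Omega^{n+1}=(n+1)V\bigl(c-\kappa(a,b)\bigr).$$
By (2.2) and $\int\lambda'\,dx=-1$, the same integral is $-(n+1)V\langle H\rangle$. This gives the third property. ∎

## §3. Counting Tori

### 3.1. Sections over the closed torus.

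We need three standard properties of Gromov–Witten invariants.

**Proposition 3.1.1.** *Let $(P,\Omega)$ be a closed symplectic manifold, and let $A\in H_2(P;\mathbb Z)$ be a nonzero class with $c_1(A)=0$. The genus one invariant without marked points, $N_1(P,A)\in\mathbb Q$, has the following properties.*

- *It is constant along paths of symplectic forms.*
- *If it is nonzero, then for every compatible almost complex structure there is a stable pseudoholomorphic map in the class $A$. In particular $\Omega(A)>0$.*
- *Suppose that for some compatible almost complex structure the space of stable genus one maps in the class $A$ is a cleanly cut out closed manifold of embedded tori. Then $N_1(P,A)$ is the Euler number of the obstruction bundle.*

See [FO] and [LT] for the construction on arbitrary closed symplectic manifolds.

**Lemma 3.1.2.** *For a product symplectic form on $T\times M$ and $A=[T\times\{m\}]$, we have $N_1(T\times M,A)=\chi(M)$.*

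*Proof.* Use a product almost complex structure. The projection to $M$ of a stable genus one map in the class $A$ has zero area, so it is constant. The projection to $T$ has degree one, so one component is mapped isomorphically onto $T$. Any other components would form trees of constant spheres without marked points, and stability excludes these. So the moduli space is $M$.

The normal bundle of $T\times\{m\}$ is trivial with fiber $T_mM$, and its Cauchy–Riemann operator is the standard $\overline\partial$. The kernel is $T_mM$, so the moduli space is cleanly cut out. The cokernel is $H^{0,1}(T)\otimes_{\mathbb C}T_mM$, so the obstruction bundle is $TM$. ∎

**Proposition 3.1.3.** *Assume $\chi(M)\ne0$. If $\Omega$ is a connection form over $T$ with everywhere positive curvature, then $\int_{T\times\{m\}}\Omega>0$.*

*Proof.* The forms $\Omega+L\,dx\wedge dy$ are symplectic for all $L\ge0$. The forms $\tau\Omega+(1-\tau)\omega$, $0\le\tau\le1$, are connection forms with uniformly bounded curvature. For one sufficiently large $L$, they all become symplectic when $L\,dx\wedge dy$ is added. So $\Omega$ is joined to a product form by a path of symplectic forms. Now apply Prop. 3.1.1 and Lemma 3.1.2. ∎

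### 3.2. The spectral invariants $\rho(B;H)$.

In the rest of §3 we assume that $M$ is weakly monotone in the sense of [HS]. This includes all monotone and all symplectically aspherical manifolds, and all manifolds of dimension at most six.

We use Floer homology with rational coefficients. The action of a contractible loop $\gamma$ with capping disk $w$ is
$$\mathcal A_H(\gamma,w)=-\int w^*\omega-\int_0^1H_t(\gamma(t))\,dt .$$
It decreases in $s$ along solutions of $\partial_su+J(\partial_tu-X_H)=0$.

Floer homology is identified with quantum homology by [PSS]. For a nonzero quantum homology class $B$, the number $\rho(B;H)$ is the infimum, over the Floer cycles that represent $B$, of the largest action of a generator in the cycle. We abbreviate $\rho(H)=\rho([M];H)$. We write $e(U)$ for the infimum of the Hofer norms of Hamiltonian isotopies whose time one map displaces $U$ from itself.

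**Proposition 3.2.1.** *The numbers $\rho(B;H)$ extend to all smooth $H$ and have the following properties.*

1. *$\rho(0)=0$, and $\rho(B;0)\ge0$ if $B$ has a nonzero term with trivial Novikov exponent.*
2. *$\rho(B;H)\le\rho(B;K)+\int_0^1\max(K_t-H_t)\,dt$.*
3. *$\rho(B;0)\le\rho(B;H)+\rho(\overline H)$.*
4. *$\rho(H)+\langle H\rangle$ depends only on the element of $\widetilde G$ generated by $H$. If $\omega$ and $c_1$ vanish on $\pi_2(M)$, it depends only on the time one map.*
5. *If $H$ is compactly supported in $[0,1]\times U$, with $U$ open, then $\rho(H)\le e(U)$.*

For (1)–(4) see [Sch], [O] and [MS] §12.4. Property (3) is a case of the triangle inequality, and the second part of (4) is in [Sch]. Property (5) follows from [U] §3 together with (2).

### 3.3. Sections over the punctured torus.

**Proposition 3.3.1.** *Assume that $M$ is weakly monotone and $\chi(M)\ne0$. If $f$ and $g$ have fluxes $a$ and $b$, and $H$ generates $[f,g]$, then*
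$$\rho(\overline H)\ \ge\ \langle H\rangle-\kappa(a,b).$$

*Proof.* By (4) we may reparametrize $H$ as in §2.3. Let $\Omega$ be the form of Prop. 2.3.1, and put $c=\kappa(a,b)-\langle H\rangle$.

*The surface.* Let $D\subset(2,3)\times(\frac12,1)$ be a rectangle with slightly rounded corners whose interior contains $[x_0,x_1]\times[y_0,y_1]$. Then $\Omega$ is flat outside $D$. Parametrize $\partial D$, oriented as the boundary of $T\setminus\operatorname{int}D$, by $t\in\mathbb R/\mathbb Z$. We can arrange that $t=y$ on the left side of $D$ for $y$ near $[y_0,y_1]$. Then $\Omega=\omega+d(H_t\,dt)$ in a collar of $\partial D$.

Attach $[0,\infty)\times\mathbb R/\mathbb Z$ to $T\setminus\operatorname{int}D$. We get a punctured torus $\Sigma$ with a flat connection form, which we again call $\Omega$. We give $\Sigma$ a complex structure that is standard on the end.

*Areas of sections.* We consider only maps $u:\Sigma\to M$ that are trivial on fundamental groups and converge on the end to a loop $\gamma$. Such a map lifts to the universal cover of $M$. Hence $\gamma$ has a capping $w$, unique up to homotopy, such that filling in $D$ by $w$ with reversed orientation gives a null-homotopic map $T\to M$.

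By Prop. 2.3.1 the graph of that map has area $c$. By Stokes' theorem, the part over $D$ has area $\mathcal A_H(\gamma,w)$. So the graph $\tilde u$ of $u$ satisfies
$$\int_\Sigma\tilde u^*\Omega=c-\mathcal A_H(\gamma,w). \tag{3.1}$$

*The cycle.* Fix a generic compatible almost complex structure $J$ on $M$, and let $\varepsilon>0$. Let $H'$ be a small perturbation of $H$ such that $(H',J)$ is regular. Put $\Omega'=\Omega+d\Theta$, where $\Theta$ is a small generic 1-form on $\Sigma$ with values in $C^\infty(M)$ that equals $(H'_t-H_t)\,dt$ far out on the end. By Stokes' theorem, (3.1) holds with $\Omega'$ and $H'$ in place of $\Omega$ and $H$. The curvature $R'$ has compact support, and we may assume $\int_\Sigma\max_M|R'|<\varepsilon$.

Consider the equation
$$\bigl(du-Z'(u)\bigr)^{0,1}=0, \tag{3.2}$$
which on the end is Floer's equation for $H'$. By (2.1), the energy of a solution is
$$\tfrac12\int_\Sigma|du-Z'(u)|^2=c-\mathcal A_{H'}(\gamma,w)-\int_\Sigma\tilde u^*R'. \tag{3.3}$$

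The only difference from the equations of [PSS] is that $Z'$ takes values in symplectic vector fields which need not be Hamiltonian. This does not affect the local analysis, and (3.3) supplies the energy bound needed for compactness. Transversality is achieved by the choice of $\Theta$. Since $J$ is the same on all fibers, sphere bubbling is excluded in dimensions zero and one as in [HS].

So the signed count of isolated solutions asymptotic to $(\gamma,w)$ defines a cycle $z$ in the Floer complex of $H'$. By (3.3), every generator in $z$ has action at most $c+\varepsilon$.

*The class of the cycle.* Let $\Omega_0=\omega+d(\mu(s)H'_t\,dt)$, where $\mu$ is a cut-off function that is supported on the end and equals $1$ for large $s$. The connection forms $\Omega_\tau=\tau\Omega'+(1-\tau)\Omega_0$ agree for large $s$, and their curvatures are uniformly bounded with support in a fixed compact set. Moreover
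$$\int_\Sigma\tilde u^*\Omega_\tau=\tau c-\mathcal A_{H'}(\gamma,w).$$
Thus a lower bound on the action bounds the energy uniformly in $\tau$. After a generic perturbation, the parametrized moduli spaces show that $z$ is homologous to the cycle defined by $\Omega_0$. The equation for $\Omega_0$ has a Hamiltonian perturbation term.

Let $B$ be the quantum homology class of these cycles. We compute it by gluing on the disk that defines the isomorphism of [PSS] from Floer homology to quantum homology. Up to an overall sign, the coefficient in $B$ of the point class with trivial Novikov exponent is the number of solutions of (3.2) on the closed torus, with a Hamiltonian perturbation term. Here we count the maps that are trivial on fundamental groups and have zero area and zero Chern number.

This number does not depend on the perturbation term. When the term is small, the solutions have small energy, so they are close to constant maps. As in Lemma 3.1.2, they are then counted by the Euler number of $TM$. So the coefficient is $\pm\chi(M)\ne0$.

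By (1) and (3) of Prop. 3.2.1,
$$0\le\rho(B;0)\le\rho(B;H')+\rho(\overline{H'})\le c+\varepsilon+\rho(\overline{H'}).$$
Now let $H'\to H$ and $\varepsilon\to0$, and use (2). ∎

## §4. Commutators and Fluxes

### 4.1. The Hofer norm of a commutator.

**Theorem 4.1.1.** *Let $M$ be a closed connected symplectic manifold with $\chi(M)\ne0$. Let $f,g\in\widetilde G$ have fluxes $a,b$, and let $H$ generate $[f,g]$. Then*
$$\int_0^1\min H_t\,dt\ \le\ \langle H\rangle-\kappa(a,b)\ \le\ \int_0^1\max H_t\,dt. \tag{4.1}$$
*In particular $\|[f,g]\|\ge|\kappa(a,b)|$.*

*Proof.* Let $\Omega$ be the form of Prop. 2.3.1, and let $\varepsilon>0$. Choose a smooth periodic function $\phi$ with $\max H_y\le\phi(y)\le\max H_y+\varepsilon$. The connection form
$$\Omega+\bigl(\varepsilon-\lambda'(x)\phi(y)\bigr)\,dx\wedge dy$$
has curvature $\bigl(\varepsilon-\lambda'(x)(\phi(y)-H_y)\bigr)\,dx\wedge dy$, which is positive. By Prop. 3.1.3,
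$$\kappa(a,b)-\langle H\rangle+3\varepsilon+\int_0^1\phi(y)\,dy>0 .$$
Letting $\varepsilon\to0$ gives the right hand inequality in (4.1). The left hand inequality is the right hand one for $[g,f]=[f,g]^{-1}$, which is generated by $\overline H$.

Finally, $\langle H\rangle$ also lies between the two outer terms of (4.1). Hence these terms differ by at least $|\kappa(a,b)|$. ∎

**Corollary 4.1.2.** *Under the same assumptions, for all positive integers $j$ and $k$,*
$$jk\,|\kappa(a,b)|\ \le\ \|[f^j,g^k]\|\ \le\ jk\,\|[f,g]\| .$$
*The image under $\mathrm{Flux}$ of an abelian subgroup of $\widetilde G$ is isotropic for $\kappa$. If $\kappa$ is not identically zero, then $\mathrm{Flux}$ has no homomorphic section.*

*Proof.* The lower bound follows from the bilinearity of $\kappa$. With $h=[f,g]$ we have
$$[f,g^k]=(hg)^kg^{-k}=h\cdot ghg^{-1}\cdots g^{k-1}hg^{1-k}. \tag{4.2}$$
So $\|[f,g^k]\|\le k\|[f,g]\|$. Since $[g,f]=[f,g]^{-1}$, the same applies to powers of $f$, and the upper bound follows. The remaining statements follow from the case $[f,g]=1$ of the Theorem. ∎

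By the hard Lefschetz theorem, the last statement applies to every closed Kähler manifold with $\chi\ne0$ and $b_1\ne0$.

### 4.2. The Calabi invariant of a commutator.

**Theorem 4.2.1.** *Let $M$ be closed, connected and weakly monotone, with $\chi(M)\ne0$. Let $f,g\in\widetilde G$ have fluxes $a,b$. If $[f,g]$ is generated by a Hamiltonian $H$ that is compactly supported in an open set $U$, then*
$$\Bigl|\,\mathrm{Cal}(H)-n\int_M a\wedge b\wedge\omega^{n-1}\Bigr|\ \le\ V\,e(U).$$

No assumption is made on the supports of $f$ and $g$.

*Proof.* The Hamiltonian $\overline H$ is also compactly supported in $U$. By Prop. 3.3.1 and Prop. 3.2.1 (5),
$$\langle H\rangle-\kappa(a,b)\le\rho(\overline H)\le e(U).$$
The same argument for $[g,f]$ gives $\kappa(a,b)-\langle H\rangle\le e(U)$. Now multiply by $V$. ∎

**Remark 4.2.2.** The error term cannot be omitted. Let $M$ be a genus two double branched cover of $\mathbb R^2/\mathbb Z^2$, and let $\alpha,\beta$ be the pull-backs of the two coordinate 1-forms. Choose an area form $\omega\ge\alpha\wedge\beta$, with equality outside a compact subset of a disk $U$ of small area that contains both ramification points. Then $\{\alpha,\beta\}\le1$, with equality outside that compact set.

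Apply Lemma 2.1.1 to $\delta\alpha$ and $\delta\beta$, with $\delta>0$ small. The Hamiltonian $H=K-\delta^2$ is nonpositive and compactly supported in $U$, and it generates $[g^{-1}fg,g]$. So $\mathrm{Cal}(H)\le0$, whereas the right hand side of (1.1) is $2\delta^2$.

### 4.3. Passing to time one maps.

**Proposition 4.3.1.** *Assume $\chi(M)\neq0$. Suppose that $\pi_1(\mathrm{Ham}(M))$ is a torsion group, or that $\omega$ and $c_1$ vanish on $\pi_2(M)$. Then (4.1) holds for every $H$ that has the same time one map as $[f,g]$. In the second case, so does the conclusion of Theorem 4.2.1.*

*Proof.* Such an $H$ generates $[f,g]\ell$ for some $\ell\in\pi_1(\mathrm{Ham}(M))$, and $\ell$ is central in $\widetilde G$.

In the first case, choose $k\ge1$ with $\ell^k=1$. Then (4.2) remains true with $h$ replaced by $h\ell$. So $[f,g^k]$ is generated by a concatenation of the Hamiltonians $H_t\circ g_1^{-i}$, $0\le i<k$. Apply Theorem 4.1.1 to this concatenation and divide by $k$.

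In the second case, write Prop. 3.3.1 as $\rho(\overline H)+\langle\overline H\rangle\ge-\kappa(a,b)$. By Prop. 3.2.1 (4), the left hand side depends only on the time one map. We have $\rho(\overline H)\le\int_0^1\max H_t\,dt$ by (1) and (2). If $H$ is compactly supported in $U$, we have $\rho(\overline H)\le e(U)$ by (5). The opposite inequalities follow by exchanging $f$ and $g$. ∎

### 4.4. The exact value for surfaces.

Let $M$ be a closed surface of genus $q\ge2$. The identity component of its symplectomorphism group is simply connected ([P2] §7.2), so we need not distinguish between isotopies and diffeomorphisms.

Fix $a,b\in H^1(M;\mathbb R)$, and let $p=(a,b):H_1(M;\mathbb Z)\to\mathbb R^2$. For a symplectic basis $(u_1,v_1,\dots,u_q,v_q)$ of $H_1(M;\mathbb Z)$, put $d_i=\det(p(u_i),p(v_i))$. Then $\sum d_i=\int_M a\wedge b$. The changes of basis in the next proof are of the kind used in the study of periods of abelian differentials; see [Ha] and [K].

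**Lemma 4.4.1.** *The infimum of $\sum|d_i|$ over all symplectic bases is $|\sum d_i|$.*

*Proof.* Suppose $d_1>0>d_2$. Put $s=d_1+d_2$ and $m=\min(d_1,-d_2)$, so that $|d_1|+|d_2|=|s|+2m$. We show that a change of basis in the first two handles decreases this sum by at least $m$.

Let $\Lambda_i$ be the lattice spanned by $u_i$ and $v_i$. The bilinear form $\Delta(u,u')=\det(p(u),p(u'))$ on $\Lambda_1\times\Lambda_2$ has determinant $\pm d_1d_2\ne0$. We claim that there are primitive vectors $u\in\Lambda_1$ and $u'\in\Lambda_2$ with
$$0<|\Delta(u,u')|\le|d_1d_2|^{1/2}\le|s|+m .$$
If $\Delta$ is a real multiple of an integer form, this follows from the Smith normal form. Otherwise, at least one of the linear forms $\Delta(u_1,\cdot)$, $\Delta(v_1,\cdot)$ and $\Delta(u_1+v_1,\cdot)$ is not a real multiple of an integer form. It then takes arbitrarily small nonzero values, and it does so on primitive vectors. This proves the claim.

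After changing bases in $\Lambda_1$ and $\Lambda_2$, which does not change $d_1$ or $d_2$, we may assume $u=u_1$ and $u'=u_2$. For $k\in\mathbb Z$, the substitution
$$v_1\mapsto v_1+ku_2,\qquad v_2\mapsto v_2+ku_1$$
gives a symplectic basis. It adds $k\Delta(u_1,u_2)$ to $d_1$ and preserves $s$. Choose $k$ so that the new $d_1$ is within $(|s|+m)/2$ of $s/2$. Then for the new basis
$$|d_1|+|d_2|=\max\bigl(|s|,\,|2d_1-s|\bigr)\le|s|+m,$$
as required.

Now write $\sum|d_i|=|\sum d_i|+2N$. If $N>0$, then some $d_i$ is at least $N/q$ and some $d_j$ is at most $-N/q$. The step above, applied to these two handles, replaces $N$ by at most $(1-\frac1{2q})N$. Iterating it proves the Lemma. ∎

**Lemma 4.4.2.** *Assume $\kappa=\kappa(a,b)\ge0$. For every $\varepsilon>0$ there are closed forms $\alpha$ and $\beta$ in the classes $a$ and $b$ with $-\varepsilon\le\{\alpha,\beta\}\le\kappa+\varepsilon$.*

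*Proof.* Choose a symplectic basis for which the number $N$ above is small. The mapping class group surjects onto $\mathrm{Sp}(2q,\mathbb Z)$, by [FM] Thm. 6.4. So there are disjoint one-holed tori $T_i\subset M$ such that $u_i,v_i$ is a basis of $H_1(T_i;\mathbb Z)$.

Collapsing the complement of $T_i$ gives a smooth map $\pi_i:M\to\mathbb R^2/\mathbb Z^2$ of degree one. We can choose it to have nonnegative Jacobian, to be constant outside $T_i$, and to take $u_i,v_i$ to the standard basis. With coordinates $\theta_1,\theta_2$ on the torus, put
$$\alpha_0=\sum_i\pi_i^*\bigl(a(u_i)\,d\theta_1+a(v_i)\,d\theta_2\bigr),\qquad \beta_0=\sum_i\pi_i^*\bigl(b(u_i)\,d\theta_1+b(v_i)\,d\theta_2\bigr).$$
These forms represent $a$ and $b$, and
$$\alpha_0\wedge\beta_0=\sum_i d_i\,\pi_i^*(d\theta_1\wedge d\theta_2)=F\omega$$
for a smooth function $F$. Its positive and negative parts satisfy $\int F^+\omega=\kappa V+N$ and $\int F^-\omega=N$.

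The continuous function $W_0=F^+/(\kappa+\varepsilon)+F^-/\varepsilon$ has integral
$$\int_MW_0\,\omega=\frac{\kappa V+N}{\kappa+\varepsilon}+\frac N\varepsilon,$$
which is less than $V$ if $N$ is small enough. Choose a smooth function $W>W_0$ with $\int_M W\omega=V$. Then $-\varepsilon\le F/W\le\kappa+\varepsilon$.

By Moser's theorem there is a diffeomorphism $\psi$, isotopic to the identity, with $\psi^*(W\omega)=\omega$. The forms $\alpha=\psi^*\alpha_0$ and $\beta=\psi^*\beta_0$ satisfy $\{\alpha,\beta\}=(F/W)\circ\psi$. ∎

**Theorem 4.4.3.** *Let $M$ be a closed symplectic surface of genus at least two. Then for all $a,b\in H^1(M;\mathbb R)$,*
$$\inf\bigl\{\|[f,g]\| : \mathrm{Flux}\,f=a,\ \mathrm{Flux}\,g=b\bigr\}=|\kappa(a,b)| .$$
*The same formula holds on the product of $M$ with any closed connected symplectic manifold of nonzero Euler characteristic, for classes pulled back from $M$.*

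*Proof.* The lower bound is Theorem 4.1.1. For the upper bound we may exchange $a$ and $b$, so we assume $\kappa(a,b)\ge0$. By Lemma 2.1.1, the flows of the forms in Lemma 4.4.2 satisfy $\|[f,g]\|\le\kappa(a,b)+2\varepsilon$.

On a product we use the pull-backs of these forms. Their bracket is the pull-back of $\{\alpha,\beta\}$, so it has the same range and the same mean value. ∎

In particular, the constant in (1.2) is optimal in every dimension.

## References

[B] A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. **53** (1978), 174–227.

[BR] M. Betz and J. Råde, *Products and relations in symplectic Floer homology*, preprint, 1995, dg-ga/9501002.

[C] E. Calabi, *On the group of automorphisms of a symplectic manifold*, in "Problems in analysis," Princeton Univ. Press, 1970, 1–26.

[E] M. Entov, *Commutator length of symplectomorphisms*, Comment. Math. Helv. **79** (2004), 58–104.

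[FM] B. Farb and D. Margalit, "A primer on mapping class groups," Princeton Univ. Press, 2012.

[FO] K. Fukaya and K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology **38** (1999), 933–1048.

[Ha] O. Haupt, *Ein Satz über die Abelschen Integrale 1. Gattung*, Math. Z. **6** (1920), 219–237.

[Ho] H. Hofer, *On the topological properties of symplectic maps*, Proc. Roy. Soc. Edinburgh Sect. A **115** (1990), 25–38.

[HS] H. Hofer and D. Salamon, *Floer homology and Novikov rings*, in "The Floer memorial volume," Birkhäuser, 1995, 483–524.

[IP] E.-N. Ionel and T. Parker, *Gromov invariants and symplectic maps*, Math. Ann. **314** (1999), 127–158.

[K] M. Kapovich, *Periods of abelian differentials and dynamics*, in "Dynamics: topology and numbers," Contemp. Math. **744**, AMS, 2020.

[KKMM] M. Kawasaki, M. Kimura, T. Matsushita and M. Mimura, *Commuting symplectomorphisms on a surface and the flux homomorphism*, Geom. Funct. Anal. **33** (2023); arXiv:2102.12161.

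[KKMMM] M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, *Non-extendability of Shelukhin's quasimorphism and non-triviality of Reznikov's class*, preprint.

[KM] D. Kotschick and S. Morita, *Signatures of foliated surface bundles and the symplectomorphism groups of surfaces*, Topology **44** (2005), 131–149.

[LP] F. Lalonde and L. Polterovich, *Symplectic diffeomorphisms as isometries of Hofer's norm*, Topology **36** (1997), 711–727.

[LT] J. Li and G. Tian, *Virtual moduli cycles and Gromov–Witten invariants of general symplectic manifolds*, in "Topics in symplectic 4-manifolds," International Press, 1998, 47–83.

[MS] D. McDuff and D. Salamon, "$J$-holomorphic curves and symplectic topology," 2nd ed., AMS, 2012.

[O] Y.-G. Oh, *Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds*, in "The breadth of symplectic and Poisson geometry," Birkhäuser, 2005, 525–570.

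[P1] L. Polterovich, *Gromov's K-area and symplectic rigidity*, Geom. Funct. Anal. **6** (1996), 726–739.

[P2] L. Polterovich, "The geometry of the group of symplectic diffeomorphisms," Birkhäuser, 2001.

[PSS] S. Piunikhin, D. Salamon and M. Schwarz, *Symplectic Floer–Donaldson theory and quantum cohomology*, in "Contact and symplectic geometry," Cambridge Univ. Press, 1996, 171–200.

[R] G. Rousseau, *Difféomorphismes d'une variété symplectique non-compacte*, Comment. Math. Helv. **53** (1978), 622–633.

[Sch] M. Schwarz, *On the action spectrum for closed symplectically aspherical manifolds*, Pacific J. Math. **193** (2000), 419–461.

[U] M. Usher, *The sharp energy-capacity inequality*, Commun. Contemp. Math. **12** (2010), 457–473.
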